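\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}

\title{A short proof of the quadratic lower bound\\ for subset sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newenvironment{proof}{\par\medskip\noindent{\bf Proof: }}
  {\unskip\hfill$\Box$\par\bigskip}
\newenvironment{proofof}[1]{\par\medskip\noindent{\bf Proof of #1: }}
  {\unskip\hfill$\Box$\par\bigskip}

\newcommand\stab{\mathop{\mathit{stab}}}
\def\zet{\mathbb{Z}}

\begin{document}
\baselineskip=17pt

\maketitle

\begin{abstract}
DeVos, Goddyn, Mohar and \v{S}\'{a}mal proved that the set $\Sigma(A)$
of subset sums of a finite set $A$ in an abelian group has at least
$|H| + \frac{1}{64}|A \setminus H|^2$ elements, $H$ being its
stabilizer. We give a short proof of this theorem from first principles,
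with $\frac{1}{16}$ in place of $\frac{1}{64}$. It consists of one
counting lemma and one induction, and it does not use Kneser's theorem.
\end{abstract}

\leftline{{\bfseries Keywords:\enspace}
  subset sums, abelian groups, stabilizer}

\leftline{{\bfseries MSC:\enspace} 11B13, 11B75}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}

Throughout, $G$ is an abelian group, finite or infinite, written
additively. For $X,Y \subseteq G$ and $g \in G$ we write
$X+Y = \{x+y : x \in X,\ y \in Y\}$ and $X+g = X+\{g\}$. The elements
$g$ with $X+g = X$ form a subgroup $\stab(X)$, the \emph{stabilizer}
of~$X$. When $A \subseteq G$ is finite, $\Sigma(A)$ consists of the sums
of all subsets of~$A$, the empty sum $0$ included.

The study of $\Sigma(A)$ goes back to Erd\H{o}s and Heilbronn~\cite{EH},
who showed that the subset sums of any $3\sqrt{6p}$ or more distinct
nonzero residues modulo a prime $p$ cover all residues.
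Olson~\cite{Ol68} lowered the threshold to $2\sqrt{p}$, and Vu~\cite{Vu}
obtained a threshold $c\sqrt{m}$ for sets of units modulo an
arbitrary~$m$. Behind such results is the quadratic growth of
$|\Sigma(A)|$. In a general group this growth can fail, since $A$ may be
a subgroup. DeVos, Goddyn, Mohar and \v{S}\'{a}mal~\cite{DGMS} showed
that the stabilizer is the only obstruction. They proved the following
theorem with the constant $\frac{1}{64}$.

\begin{theorem} \label{set_thm}
If $A$ is a finite subset of $G$ and $H = \stab(\Sigma(A))$, then
$$
  |\Sigma(A)| \ge |H| + \tfrac{1}{16}|A \setminus H|^2 .
$$
\end{theorem}

Our purpose is to give a simple proof. The argument of~\cite{DGMS} builds
a subset of $A$ with many sums, one element at a time. It needs two
growth lemmas, several applications of Kneser's addition theorem, and a
structural analysis of sparse and dense cosets by means of Cayley graphs.
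A nontrivial $H$ is then handled by passing to sequences in $G/H$. The
proof below has one growth lemma, uses no addition theorem and no
analysis of cosets, and treats every $H$ at once.

Sharper constants are known in several situations. Griffiths~\cite{Gr}
obtained $\frac14 - o(1)$ as $|A \setminus H|/|H| \to \infty$. His proof
takes the theorem of~\cite{DGMS} as its starting point and extends the
coset analysis. The sets $\{\pm 1,\ldots,\pm k\} \subseteq \zet$, which
have $k^2+k+1$ subset sums, show that $\frac14$ cannot be exceeded.
Balandraud, Girard, Griffiths and Hamidoune~\cite{BGGH} proved nearly
exact bounds when $A = -A$, using critical pair theory, and
Liu~\cite{Liu} has recently solved the analogous extremal problem for
large zero-sum-free sets.

As in~\cite{DGMS}, Vu's theorem is an immediate consequence, now with
$c=4$. Indeed, if $A$ is a set of units of $\zet/m\zet$ and $\Sigma(A)$
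is not the whole group, then $H$ contains no unit, and so
$m > \frac{1}{16}|A|^2$. For this particular problem Hamidoune,
Llad\'{o} and Serra~\cite{HLS} have the better threshold
$1+2\sqrt{m-4}$.

\bigskip

The version for sequences given in~\cite{DGMS} also inherits the new
constant. For a finite sequence ${\bf a}$ in~$G$, write
$\Sigma({\bf a})$ for the set of its subsequence sums. Given $H \le G$,
let $\rho^j_H({\bf a})$ count the $H$-cosets, other than $H$ itself, in
which ${\bf a}$ has $j$ or more terms.

\begin{theorem} \label{sequence_thm}
If\/ ${\bf a}$ is a finite sequence in $G$ and
$H = \stab(\Sigma({\bf a}))$, then
$$
  |\Sigma({\bf a})| \ge |H| + \tfrac{1}{16}|H|
     \sum_{j \ge 1} \bigl(\rho^j_H({\bf a})\bigr)^2 .
$$
\end{theorem}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proofs}

We prove Theorem~\ref{set_thm} first and deduce
Theorem~\ref{sequence_thm} from it at the end.

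Here is the plan, described for $H = \{0\}$. Following
Olson~\cite{Ol68}, we delete elements one at a time. Suppose that the
current set has $n$ elements and that its subset sums miss $t$ elements
of the subgroup it generates. If $t \ge n/3$, then some deletion destroys
at least $2n/9$ sums (Lemma~\ref{count_lem}), which is what a quadratic
bound requires. If a deletion shrinks the subgroup, then it destroys half
of the sums; this remark is also used in \cite[Section~4]{BGGH}
and~\cite{Liu}. The difficulty is the remaining case, where the sums
nearly fill the subgroup and a deletion may destroy very few of them. But
then $n$ drops by one while $t$ rises by at least one, so $n+t$ does not
decrease. We therefore put $n+t$ into the inductive hypothesis
(Lemma~\ref{main_lem}), and this case needs no further work. This
hypothesis is the main new point of the present note.

The subgroup generated by $B \subseteq G$ is denoted by
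$\langle B \rangle$. For a finite set $S \subseteq G$ we use the function
$\Delta_S(g) = |(S+g) \setminus S|$ of Erd\H{o}s and
Heilbronn~\cite{EH}. It counts the $y \in S$ with $y+g \notin S$. Since
$|S+g| = |S|$, it also counts the $y \notin S$ with $y+g \in S$; that is,
$\Delta_S(g) = \Delta_S(-g)$.

We begin with some standard facts. The bound by $\Delta_S(b)$ is the
basic inequality of Olson's method (see \cite[Section~3.1]{BGGH}). Note
that $H = \stab(\Sigma(A))$ is contained in $\Sigma(A)$, because
$0 \in \Sigma(A)$. In particular $H$ is finite.

\begin{observation} \label{delete_obs}
Let $A \subseteq G$ be finite, let $H = \stab(\Sigma(A))$, and let
$b \in B \subseteq A \setminus H$. Put $S = H + \Sigma(B)$ and
$S' = H + \Sigma(B \setminus \{b\})$. Then
\begin{enumerate}
\item[\rm (i)] $S$ is a proper subset of $H + \langle B \rangle$;
\item[\rm (ii)] $|S| - |S'| \ge \max\{1, \Delta_S(b)\}$.
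\end{enumerate}
\end{observation}

\begin{proof}
We have $\Sigma(A) = S + \Sigma(A \setminus B)$ and $b \notin H$, so $b$
does not stabilize~$S$. This gives~(i). For the same reason $b$ does not
stabilize $S'$, so $S = S' \cup (S'+b)$ is larger than~$S'$. Finally,
every $y \in S$ with $y+b \notin S$ lies in $S \setminus S'$.
\end{proof}

The next lemma is a variant of one due to Olson~\cite[Lemma~3.1]{Ol75},
as are the two growth lemmas of~\cite{DGMS}. Such estimates are usually
derived from a lower bound on iterated sumsets. We use a majority
argument instead. It is in the spirit of the analysis of the
Blum--Luby--Rubinfeld linearity test~\cite{BLR}, in Coppersmith's version
of which the threshold $\frac29$ also appears (see~\cite{BCLR}).

\begin{lemma} \label{count_lem}
Let $H \le G$, let $B \subseteq G$ have $n \ge 1$ elements, and put
$K = H + \langle B \rangle$. Let $S \subseteq G$ be a finite set
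containing $H+B$. If $\Delta_S(b) < \frac{2}{9}n$ for every $b \in B$,
then $|K \setminus S| < \frac{1}{3}n$.
\end{lemma}

\begin{proof}
For $x \in G$ let $P(x) = \{b \in B : x+b \in S\}$, and call $x$
\emph{heavy} if $|P(x)| > \frac23 n$. We will show that every element of
$K$ is heavy.

Fix $x \in G$ and consider the pairs $(p,q)$ with $p \in P(x)$ and
$q \in B \setminus P(x)$. As $x+p \in S$, each $q$ is in at most
$\Delta_S(q)$ pairs with $x+p+q \notin S$. As $x+q \notin S$, each $p$ is
in at most $\Delta_S(p)$ pairs with $x+p+q \in S$. Hence
$$
  |P(x)| \bigl(n - |P(x)|\bigr) \le \sum_{b \in B} \Delta_S(b)
  < \tfrac29 n^2 .
$$
It follows that either $x$ is heavy or $|P(x)| < \frac13 n$.

Now let $x$ be heavy and let $g \in B \cup (-B)$. At most $\Delta_S(g)$
points of $x+P(x)$ leave $S$ when $g$ is added, so
$|P(x+g)| > \frac23 n - \frac29 n > \frac13 n$. Thus $x+g$ is heavy too.
The elements of $H$ are heavy because $H+B \subseteq S$, and therefore so
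are all elements of~$K$.

The number of pairs $(x,b) \in (K \setminus S) \times B$ with
$x+b \in S$ is at most $\sum_{b \in B} \Delta_S(b) < \frac29 n^2$. Each
$x \in K \setminus S$ is in more than $\frac23 n$ of them, so
$|K \setminus S| < \frac13 n$.
\end{proof}

We are ready for the induction. The number $t$ below is allowed to be
infinite.

\begin{lemma} \label{main_lem}
Let $A \subseteq G$ be finite, let $H = \stab(\Sigma(A))$, and let
$B \subseteq A \setminus H$ have $n \ge 1$ elements. Put
$S = H + \Sigma(B)$, $K = H + \langle B \rangle$ and
$t = |K \setminus S|$. Then
$$
  |S| \ge |H| +
    \min\Bigl\{ \frac{(n+t-1)^2}{16},\ \frac{n^2}{9} \Bigr\}.
$$
\end{lemma}

\begin{proof}
We use induction on~$n$, keeping $A$ and $H$ fixed. If $n=1$, then
$|S| = 2|H|$ and the bound holds, so let $n \ge 2$. If $t \ge n/3$, use
Lemma~\ref{count_lem} to choose $b \in B$ with
$\Delta_S(b) \ge \frac29 n$; otherwise choose any $b \in B$. Let $S'$,
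$K'$ and $t'$ be defined from $B \setminus \{b\}$ as $S$, $K$ and $t$ are
from~$B$. The inductive hypothesis says that
\begin{equation} \label{ih}
  |S'| \ge |H| +
    \min\Bigl\{ \frac{(n+t'-2)^2}{16},\ \frac{(n-1)^2}{9} \Bigr\}.
\end{equation}

Suppose first that $b \notin K'$. Then $S'$ and $S'+b$ are disjoint.
Observation~\ref{delete_obs}(i) gives $t' \ge 1$, so by~\eqref{ih}
$$
  |S| = 2|S'| \ge |H| + 1 + \frac{(n-1)^2}{8}
      = |H| + \frac{n^2}{9} + \frac{(n-9)^2}{72},
$$
which is enough.

Suppose now that $b \in K'$. Then $K' = K$, so $t' \ge t+1$ by
Observation~\ref{delete_obs}(ii), and \eqref{ih} yields
$$
  |S'| \ge |H| +
    \min\Bigl\{ \frac{(n+t-1)^2}{16},\ \frac{(n-1)^2}{9} \Bigr\}.
$$
The first term in this minimum is at most the second exactly when
$3t \le n-1$. In that case we are done, since $|S| \ge |S'|$. Otherwise
$3t \ge n$, and Observation~\ref{delete_obs}(ii) and the choice of $b$
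give
$$
  |S| \ge |S'| + \Delta_S(b)
      \ge |H| + \frac{(n-1)^2}{9} + \frac{2n}{9}
      > |H| + \frac{n^2}{9},
$$
as required.
\end{proof}

The theorem for sets is now immediate.

\begin{proofof}{Theorem~\ref{set_thm}}
If $A \subseteq H$, the bound holds because $H \subseteq \Sigma(A)$.
Otherwise apply Lemma~\ref{main_lem} to $B = A \setminus H$. Here
$S \subseteq \Sigma(A)$, and $t \ge 1$ by
Observation~\ref{delete_obs}(i). Hence
$|\Sigma(A)| \ge |H| + \frac{1}{16}|A \setminus H|^2$.
\end{proofof}

It remains to pass to sequences, which we do exactly as in~\cite{DGMS}.
For this step alone we quote Kneser's theorem~\cite{Kn}, in the following
form: if $X_1,\ldots,X_m$ are finite nonempty subsets of an abelian group
and $X_1+\cdots+X_m$ has trivial stabilizer, then
$|X_1+\cdots+X_m| \ge 1 + \sum_{j=1}^m (|X_j|-1)$.

\begin{proofof}{Theorem~\ref{sequence_thm}}
We may assume that ${\bf a}$ has length $m \ge 1$. Let
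$A_j \subseteq G/H$ be the set of cosets counted by $\rho^j_H({\bf a})$;
it is empty for $j > m$. The image of $\Sigma({\bf a})$ in $G/H$ is
$\Sigma(A_1)+\cdots+\Sigma(A_m)$. This set has trivial stabilizer, hence
so does each summand. Kneser's theorem and Theorem~\ref{set_thm} now give
$$
  \frac{|\Sigma({\bf a})|}{|H|}
    \ge 1 + \sum_{j=1}^m \bigl(|\Sigma(A_j)| - 1\bigr)
    \ge 1 + \frac{1}{16} \sum_{j=1}^m |A_j|^2 ,
$$
and $|A_j| = \rho^j_H({\bf a})$.
\end{proofof}

\end{document}
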